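\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,210mm},centering]{geometry}
\numberwithin{equation}{section}

\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Setup}[Thm]{Setup}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Obs}[Thm]{Observation}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
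\newcommand{\la}{\lambda}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\x}{\mathrm{x}}

\begin{document}

\title[Invariance of the characteristic polyhedron without blowing-ups]
{Invariance of Hironaka's characteristic polyhedron without blowing-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cossart, Jannsen and Schober proved that the number and the filtration attached to a compact face of Hironaka's characteristic polyhedron are determined by the singularity and a flag. We give a short proof of their theorem in its full generality, by reading both objects off from inclusions of ideals in the local ring of the singularity. No blowing-ups, coverings or differential operators are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Many of the numbers that measure progress in a resolution of singularities come from Hironaka's characteristic polyhedron \cite{H}. This is the case for excellent surfaces \cite{CJS}, \cite{CSc1}, for arithmetical threefolds \cite{CP}, and for the weighted resolution of plane curves \cite{AQS}. The polyhedron is attached to an ideal $J$ in a regular local ring $R$, so one has to know that these numbers belong to $R/J$ itself. This was established by Cossart, Jannsen and Schober \cite{CJSc}. Our aim is to give a short and elementary proof of their theorem.

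We work under the standing assumptions of \cite{CJSc}. Let $(A,\fM,k)$ be a local Noetherian ring and let $(v)=(v_1,\ldots,v_d)$ be a regular $A$-sequence. Put
$$
Q:=\langle v_1,\ldots,v_d\rangle \quad\mbox{and}\quad A':=A/Q,
$$
and assume that the directrix of $A'$ has dimension zero (see \eqref{eq:dir}). An {\em embedding} $(R,J,u)$ of $(A,v)$ consists of a regular local ring $R$, a non-zero ideal $J$ with an isomorphism $R/J\cong A$, and a lift $(u)$ of $(v)$ which is part of a regular system of parameters of $R$. There is no condition on the characteristic, on the residue field, or on $\dim R$.

Fix a linear form $\Lambda(\x)=\la_1\x_1+\ldots+\la_d\x_d$ with coefficients in the set $\IQ_+$ of positive rational numbers. The {\em flag} $F^\Lambda_{\bullet,v}$ is the chain of closed subschemes of $\Spec(A)$ given by the ideals $\langle v_j\mid \la_j\geq\la_i\rangle$, $1\leq i\leq d$. An embedding provides the characteristic polyhedron $\Delta(J;u)\subset\IR^d_{\geq0}$ and the number
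$$
\delta_\Lambda(J;u):=\inf\{\Lambda(\x)\mid \x\in\Delta(J;u)\}\in\IQ_+\cup\{\infty\}.
$$
If this number is finite, one extends $(u)$ by parameters $(y)$ that compute the polyhedron, and gives $u_i$ the weight $\la_i/\delta_\Lambda(J;u)$ and $y_j$ the weight $1$. This induces the {\em $\Lambda$-filtration} of $R/J$, with graded ring $\gr_\Lambda(R/J)$ (Definition \ref{Def:filtration}).

\begin{ThmIntro}[\cite{CJSc} Theorem A]\label{Thm:A}
Let $(v)$ and $(\tv)$ be systems in $A$ as above with $F^\Lambda_{\bullet,v}=F^\Lambda_{\bullet,\tv}$. For all embeddings $(R,J,u)$ of $(A,v)$ and $(\tR,\tJ,\tu)$ of $(A,\tv)$, we have
$$
\delta_\Lambda(J;u)=\delta_\Lambda(\tJ;\tu).
$$
If this number is finite, then the isomorphism $R/J\cong A\cong\tR/\tJ$ identifies the two $\Lambda$-filtrations. In particular, $\gr_\Lambda(R/J)\cong\gr_\Lambda(\tR/\tJ)$.
\end{ThmIntro}

The idea of our proof is to keep only the ideal that $(y)$ generates in $A$. Let $Q_a^+$ be the ideal generated by the monomials $v^\al$ with $\Lambda(\al)>a$. It depends only on $\Lambda$ and the flag. We call an ideal $P\subset A$ a {\em complement} if $P+Q=\fM$. For $c\in\IQ_+$, we say that a complement is {\em $c$-admissible} if
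\begin{equation}\label{eq:adm}
P^n\cap Q\ \subset\ \fM P^n+\sum_{j=1}^n Q^+_{jc}\,P^{n-j}\qquad\mbox{for all } n\geq1. \tag{$*$}
\end{equation}
No embedding occurs in this condition. Hence Theorem \ref{Thm:A} follows in a few lines from the next result.

\begin{ThmIntro}\label{Thm:B}
Let $(R,J,u)$ be an embedding of $(A,v)$ with $R$ complete, and let $c\in\IQ_+$.
\begin{enumerate}
\item A $c$-admissible complement exists if and only if $c<\delta_\Lambda(J;u)$. In this case, every system $(y)$ that computes the polyhedron generates one.
\item If $P$ and $\tP$ are $c$-admissible complements, then $P+Q_c^+=\tP+Q_c^+$.
\end{enumerate}
\end{ThmIntro}

Part (1) is a translation of the definition of the polyhedron. Part (2) holds because the leading term of a discrepancy between $P$ and $\tP$ would give a non-zero vector in the directrix of $A'$. From the theory of characteristic polyhedra we quote only the basic definitions and the existence of a system $(y)$ that computes the polyhedron (Theorem \ref{Thm:Hironaka}). The latter concerns a single embedding, and it is already needed to define the filtration in Theorem \ref{Thm:A}.

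\smallskip

Theorem \ref{Thm:A} goes back to Cossart \cite{C}, who worked over $\mathbb{C}$ and assumed $\la_i\leq\delta_\Lambda$. The proof in \cite{CJSc} extends his method, and it is the only earlier proof of the general statement that we know. It recovers $\delta_\Lambda$ from the lengths of sequences of permissible blowing-ups of $\Spec(A[t])$, which are constructed once with and once without an embedding. Comparing the two constructions requires the behavior of standard bases, near points and prepared vertices under blowing-up, the extraction of roots of the $u_i$, and the computation of the directrix from the ridge by differential operators. None of this is used here. Special cases have other proofs: see \cite{CSc1} Theorems 3.15 and 3.18 for dimension two, and \cite{BBE}, where the number $\delta_\Lambda$ of a hypersurface is described, for $\la_1=\ldots=\la_d=1$, by means of the asymptotic Samuel function.

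Several of our ingredients are classical. The comparison of a weighted initial ideal of $J$ with the tangent cone of $A'$ is due to Hironaka \cite{H}. In particular, Lemma \ref{Lem:generate} and the implication (2)~$\Rightarrow$~(3) of Proposition \ref{Prop:cone} are variants of known facts on $(u)$-standard bases (\cite{H} \S2, \cite{CJS} section 6), and Lemma \ref{Lem:translation} is a form of the description of the directrix by translations. We prove all three. Varying a weight until the weighted tangent cone changes is the point of view of Lejeune-Jalabert and Teissier \cite{LT} on the Newton polygon. The word ``admissible'' and the shape of Theorem \ref{Thm:B} are borrowed from the uniqueness of the maximal admissible center in a fixed regular ambient space; see \cite{ATW} for characteristic zero and \cite{AQS} section 3 for plane curves. Our contribution is the condition \eqref{eq:adm} in $A$ itself and the proof based on it.

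\smallskip

Section 1 contains the definitions, and section 2 the formal properties of admissible complements. Theorem \ref{Thm:B}(1) is proved in section 3. In section 4 we prove Theorem \ref{Thm:B}(2) and Theorem \ref{Thm:A}. Section 5 lists some consequences, among them a weakening of the hypothesis on the flags.

\section{Hironaka's Characteristic Polyhedron}

We fix an embedding $(R,J,u)$ of $(A,v)$. By a {\em system} $(y)=(y_1,\ldots,y_r)$ in $R$ we always mean elements extending $(u)$ to a regular system of parameters. The graded ring of $R':=R/\langle u\rangle$ at its maximal ideal is then $k[Y]=k[Y_1,\ldots,Y_r]$. For $g\in R\setminus\langle u\rangle$, let $n(g)$ be the order and $\ini_0(g)\in k[Y]$ the initial form of the image of $g$ in $R'$. We put
$$
H:=\langle\,\ini_0(g)\mid g\in J\setminus\langle u\rangle\,\rangle\subset k[Y],
\qquad\mbox{so that}\qquad k[Y]/H=\gr_\fM(A').
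$$
The assumption on the directrix of $A'$ means:
\begin{equation}\label{eq:dir}
\mbox{$H$ is not generated by polynomials in fewer than $r$ linear forms.}
\end{equation}
We write $H[U]$ for the ideal of $k[U,Y]$ consisting of the polynomials in $(U)=(U_1,\ldots,U_d)$ with coefficients in $H$, and similarly for other ideals and variables.

Every $g\in R$ has a finite expansion $g=\sum C_{\al,\be}\,u^\al y^\be$ with $C_{\al,\be}\in R^\times\cup\{0\}$ (\cite{CP} Proposition 2.1). A linear form $L$ on $\IR^d$ with positive coefficients defines the monomial valuation
$$
\nu_L(g):=\min\{L(\al)+|\be|\mid C_{\al,\be}\neq0\},
$$
whose graded ring is the polynomial ring $k[U,Y]$ (\cite{H} \S1). It takes only finitely many values below a given bound. The initial form $\ini_L(g)$ is the sum of the terms $\overline{C_{\al,\be}}\,U^\al Y^\be$ for which the minimum is attained. The initial forms of the elements of $J$ are exactly the weighted homogeneous elements of an ideal $\ini_L(J)\subset k[U,Y]$.

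\begin{Def}[see \cite{CSc2} section 1]\label{Def:poly}
Let $(f)=(f_1,\ldots,f_m)$ be elements of $J\setminus\langle u\rangle$ and let $(y)$ be a system in $R$.
\begin{enumerate}
\item The {\em projected polyhedron} $\Delta(f;u;y)$ is the convex hull of the sets
$$
\frac{\al}{n(f_i)-|\be|}+\IR^d_{\geq0},
$$
where $1\leq i\leq m$ and $u^\al y^\be$ occurs in the expansion of $f_i$ with $|\be|<n(f_i)$.
\item We call $(f)$ a {\em $(u)$-standard basis} of $J$ (with respect to $(y)$) if, for some $L$, we have $\ini_L(f_i)=\ini_0(f_i)$ for all $i$, and these forms are a minimal system of generators of $\ini_L(J)$, ordered by non-decreasing degree.
\item The {\em characteristic polyhedron} $\Delta(J;u)$ is the intersection of the $\Delta(f;u;y)$, taken over all systems $(y)$ and all $(u)$-standard bases $(f)$.
\end{enumerate}
\end{Def}

\begin{Thm}[\cite{H} (3.17), (4.5), (4.8); see also \cite{CSc2} section 1]\label{Thm:Hironaka}
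Let $\hR$ be the completion of $R$. Under our assumptions, there are a system $(y)$ in $\hR$ and a $(u)$-standard basis $(f)$ of $J\hR$ such that
$$
\Delta(f;u;y)=\Delta(J\hR;u)=\Delta(J;u).
$$
\end{Thm}

We say that any such $(y)$ {\em computes the polyhedron}. Only finitely many points occur in Definition \ref{Def:poly}(1), and they are rational and non-zero. Thus $\delta_\Lambda(J;u)$ is either infinite, or it is a minimum and lies in $\IQ_+$.

\begin{Def}[\cite{CJSc} Definition 3.2]\label{Def:filtration}
Suppose that $\delta:=\delta_\Lambda(J;u)<\infty$ and that $(y)$ computes the polyhedron. The {\em $\Lambda$-filtration} of $\hA=\hR/J\hR$ consists of the images of the ideals $\{g\in\hR\mid\nu_{\Lambda/\delta}(g)\geq a\}$. Their intersections with $A$ form the $\Lambda$-filtration of $A=R/J$, whose graded ring is denoted by $\gr_\Lambda(R/J)$.
\end{Def}

If $(y)$ lies in $R$, then by faithful flatness one gets the same filtration of $A$ without completing.

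For $c\in\IQ_+$ we abbreviate $\ini_c:=\ini_{\Lambda/c}$. This is the initial form for which $u^\al y^\be$ has the {\em weight} $\Lambda(\al)+c|\be|$.

\begin{Obs}\label{Obs:initial}
For $g\in J\setminus\langle u\rangle$, we have
$$
\ini_c(g)\in k[Y]\iff\ini_c(g)=\ini_0(g)\iff\Lambda>c\ \mbox{ on }\ \Delta(g;u;y).
$$
Indeed, the least weight of a term of $g$ with $\al=0$ is $c\,n(g)$, and each of the three conditions says that all terms with $\al\neq0$ have larger weight.
\end{Obs}

\begin{Lem}\label{Lem:generate}
If $(f)$ is a $(u)$-standard basis of $J$, then the forms $\ini_0(f_i)$ generate $H$.
\end{Lem}

\begin{proof}
Let $H_0\subset H$ be the ideal they generate and let $L$ be as in Definition \ref{Def:poly}(2), so that $\ini_L(J)=H_0[U]$. Take $g\in J\setminus\langle u\rangle$. We have $\nu_L(g)\leq n(g)$. If the inequality is strict, then every term of $\ini_L(g)\in H_0[U]$ involves $(U)$. Hence $\ini_L(g)$ is the initial form of an element of $\sum_i\langle u\rangle f_i$. Subtracting this element from $g$ increases $\nu_L(g)$ and does not change the image of $g$ in $R'$. After finitely many steps, $\nu_L(g)=n(g)$. Setting $U=0$ in $\ini_L(g)$ then gives $\ini_0(g)\in H_0$.
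\end{proof}

\section{Linear Forms and Admissible Complements}

This section takes place in $A$ and uses no embedding. For $a\in\IQ$, set
$$
Q_a:=\langle\, v^\al\mid\Lambda(\al)\geq a\,\rangle,\qquad
Q_a^+:=\langle\, v^\al\mid\Lambda(\al)>a\,\rangle,\qquad\mbox{where }\al\in\IZ^d_{\geq0}.
$$
Thus $Q_0=A$, $Q_0^+=Q$, and $Q_aQ_b\subset Q_{a+b}$.

\begin{Obs}\label{Obs:flag}
Two systems $(v)$ and $(\tv)$ with the same flag define the same ideals $Q_a$ and $Q_a^+$. Indeed, $\tv_i\in\langle v_j\mid\la_j\geq\la_i\rangle\subset Q_{\la_i}$. Hence $\tv^{\,\al}\in Q_{\Lambda(\al)}$ for all $\al$, and we conclude by symmetry.
\end{Obs}

\begin{Def}
For a complement $P$ and $c\in\IQ_+$, we define
$$
W_a(P,c):=\sum_{n\geq0}Q_{a-nc}\,P^n,\qquad W^+_a(P,c):=\sum_{n\geq0}Q^+_{a-nc}\,P^n.
$$
The ideals $W_a(P,c)$ form a multiplicative filtration of $A$. Its graded ring is $\gr(P,c):=\bigoplus_a W_a(P,c)/W_a^+(P,c)$.
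\end{Def}

We have $W_0^+(P,c)=\fM$ and $W_c(P,c)=P+Q_c$. By multiplicativity, any two complements satisfy, for all $a$,
\begin{equation}\label{eq:compare}
\tP\subset P+Q_c\ \Longrightarrow\ W_a(\tP,c)\subset W_a(P,c)\ \mbox{ and }\ W^+_a(\tP,c)\subset W^+_a(P,c).
\end{equation}
Since $QP^n+P^{n+1}=\fM P^n$, the right-hand side of \eqref{eq:adm} is $W^+_{nc}(P,c)$. Therefore $P$ is $c$-admissible if and only if
\begin{equation}\label{eq:adm2}
P^n\cap Q\subset W^+_{nc}(P,c)\qquad\mbox{for all }n\geq1.
\end{equation}
For example, let $A=k[[v,y]]/\langle y^2-v^5\rangle$, $\la_1=1$ and $P=\langle y\rangle$. The element $y^2=v^5$ of $P^2\cap Q$ lies in $W^+_{2c}(P,c)$ exactly if $c<5/2$.

\begin{Lem}\label{Lem:shrink}
Let $P$ be a $c$-admissible complement.
\begin{enumerate}
\item $P$ is $e$-admissible for every $e\in\IQ_+$ with $e\leq c$.
\item Every complement $P_0\subset P$ is $c$-admissible, and $P_0+Q_c^+=P+Q_c^+$.
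\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is clear from \eqref{eq:adm}. For (2), the case $n=1$ of \eqref{eq:adm} gives
$$
P=P\cap(P_0+Q)=P_0+(P\cap Q)\subset P_0+Q_c^++\fM P.
$$
By Nakayama's lemma, $P\subset P_0+Q_c^+$. Now \eqref{eq:adm2} and \eqref{eq:compare} yield $P_0^n\cap Q\subset W^+_{nc}(P,c)\subset W^+_{nc}(P_0,c)$.
\end{proof}

\section{Interpretation of Admissibility for the Polyhedron}

We now compare admissible complements with weighted initial ideals, and prove the first part of Theorem \ref{Thm:B}.

\begin{Setup}\label{Setup}
Let $(R,J,u)$ be an embedding of $(A,v)$ such that $R$, and hence $A$, is complete. For a system $(y)$ in $R$, we denote its image in $A$ by the same letters, and we write $P_y$ for the complement $\langle y\rangle A$.
\end{Setup}

\begin{Obs}\label{Obs:lift}
Let $P$ be any complement and $(y)$ any system. Since $P+Q=\fM$, there are elements $z_j\equiv y_j \bmod \langle u\rangle$ of $R$ whose images lie in $P$. Then $(z)$ is a system and $P_z\subset P$. If $P$ is $c$-admissible, so is $P_z$, by Lemma \ref{Lem:shrink}(2).
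\end{Obs}

The ideal $W_a(P_y,c)$ is generated by the images of the monomials $u^\al y^\be$ of weight $\Lambda(\al)+c|\be|\geq a$. Consequently,
\begin{equation}\label{eq:gr}
\gr(P_y,c)=k[U,Y]/\ini_c(J).
\end{equation}

\begin{Prop}\label{Prop:cone}
For a system $(y)$ and $c\in\IQ_+$, the following are equivalent:
\begin{enumerate}
\item $P_y$ is $c$-admissible;
\item $H\subset\ini_c(J)$;
\item $\ini_c(J)=H[U]$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $P:=P_y$, $W_a:=W_a(P,c)$ and $W_a^+:=W_a^+(P,c)$.

(1) $\Leftrightarrow$ (2). The elements of $P^n$ are the values $\Phi(y)$ of the forms $\Phi\in A[Y]$ of degree $n$. Let $\overline\Phi\in k[Y]$ be the reduction of $\Phi$. From $k[Y]/H=\gr_\fM(A')$ and from \eqref{eq:gr} we get
\begin{equation}\label{eq:forms}
\overline\Phi\in H\iff\Phi(y)\in P^{n+1}+Q,
\qquad
\overline\Phi\in\ini_c(J)\iff\Phi(y)\in W^+_{nc}.
\end{equation}
So (2) says that $P^n\cap(P^{n+1}+Q)=P^{n+1}+(P^n\cap Q)$ is contained in $W^+_{nc}$ for all $n\geq 1$. As $P^{n+1}\subset W^+_{nc}$, this is \eqref{eq:adm2}.

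\smallskip

Clearly (3) implies (2). For the converse, choose $E\subset\IZ^r_{\geq0}$ such that the monomials $Y^\be$, $\be\in E$, form a $k$-basis of $k[Y]/H$. By a {\em standard sum} we mean a possibly infinite sum
$$
s=\sum_{\al\in\IZ^d_{\geq0}}s_\al v^\al,\qquad
s_\al=\sum_{\be\in E}\epsilon_{\al,\be}\,y^\be,\qquad
\epsilon_{\al,\be}\in A^\times\cup\{0\},
$$
in which at least one $\epsilon_{\al,\be}$ is non-zero. It converges because $A$ is complete.

A standard sum is never zero. Indeed, if $s_\al$ has a non-zero coefficient, then its terms of least degree have a non-zero class in $\gr_\fM(A')$, so $s_\al\notin Q$. Let $p$ be the least $|\al|$ for which this happens. Since ideals of $A$ are closed, $s\equiv\sum_{|\al|=p}s_\al v^\al \bmod Q^{p+1}$. As $(v)$ is a regular sequence, $Q^p/Q^{p+1}$ is a free $A'$-module with basis $(v^\al)_{|\al|=p}$ (\cite{M} Theorem 16.2). Hence $s\notin Q^{p+1}$.

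Now assume (2). Then the monomials $U^\al Y^\be$ with $\be\in E$ span $\gr(P,c)$, and (3) says that they are linearly independent there. Suppose they satisfy a non-trivial relation in some weight $a$. It lifts to a standard sum which has only terms of weight $a$ and which lies in $W_a^+=W_b$, where $b$ is the next weight of a monomial. By the spanning property, we can add terms $\epsilon_{\al,\be}v^\al y^\be$ of weight $b$, with $\be\in E$, so that the sum lies in $W_b^+$. We repeat this for each of the following weights. They tend to infinity, and any given power of $\fM$ contains $W_b$ for large $b$. In the limit we obtain a standard sum equal to zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:B}(1)]
Let $c<\delta_\Lambda(J;u)$, and let $(f)$ be a $(u)$-standard basis with $\Delta(f;u;y)=\Delta(J;u)$. By Observation \ref{Obs:initial}, we have $\ini_0(f_i)=\ini_c(f_i)\in\ini_c(J)$ for all $i$. These forms generate $H$ (Lemma \ref{Lem:generate}), so $P_y$ is $c$-admissible by Proposition \ref{Prop:cone}.

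Conversely, suppose that a $c$-admissible complement exists. By Observation \ref{Obs:lift}, there is one of the form $P_z$. With respect to $(u,z)$, Proposition \ref{Prop:cone} gives $\ini_c(J)=H[U]$. Choose $g_1,\ldots,g_m\in J$ such that the $\ini_c(g_i)$ are minimal homogeneous generators of $H$, ordered by degree. These are non-zero elements of $k[Y]$, so $g_i\notin\langle u\rangle$. By Observation \ref{Obs:initial}, $(g)$ is a $(u)$-standard basis (for $L=\Lambda/c$) and $\Lambda>c$ on $\Delta(g;u;z)$. This polyhedron contains $\Delta(J;u)$, and therefore $\delta_\Lambda(J;u)>c$.
\end{proof}

\section{Uniqueness of Admissible Complements and Proof of Theorem A}

We keep Setup \ref{Setup}. The assumption on the directrix enters through the following lemma, which holds over any field $k$.

\begin{Lem}\label{Lem:translation}
Let $\ga\in k[U]^r$ be such that $\Phi(Y+\ga)\in H[U]$ for all homogeneous $\Phi\in H$. Then $\ga=0$.
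\end{Lem}

\begin{proof}
Suppose $\ga\neq0$. Let $U^\al$ be the lexicographically largest monomial occurring in $\ga$, and let $\xi\in k^r$ be its coefficient. After a linear change of $(Y)$, we have $\xi=(1,0,\ldots,0)$.

For $\Phi\in H$ homogeneous of degree $n$, write $\Phi(Y+Z)=\sum_i\Phi_i(Y,Z)$, where $\Phi_i$ is homogeneous of degree $n-i$ in $(Y)$ and of degree $i$ in $(Z)$. The ideal $H[U]$ is homogeneous in $(Y)$, so it contains each $\Phi_i(Y,\ga)$. The coefficient of $U^{i\al}$ in this polynomial is $\Phi_i(Y,\xi)$, which therefore lies in $H$. With a new variable $T$, we get
$$
\Phi(Y_1+T,Y_2,\ldots,Y_r)=\sum_i\Phi_i(Y,\xi)\,T^i\in H[T].
$$
Substituting $T-Y_1$ for $T$ gives $\Phi(T,Y_2,\ldots,Y_r)\in H[T]$. In other words, all coefficients of $\Phi$ as a polynomial in $Y_1$ belong to $H$. Hence $H$ is generated by $H\cap k[Y_2,\ldots,Y_r]$, contrary to \eqref{eq:dir}.
\end{proof}

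\begin{proof}[Proof of Theorem \ref{Thm:B}(2)]
By Observation \ref{Obs:lift} and Lemma \ref{Lem:shrink}(2), we may assume that $P=P_y$ and $\tP=P_z$, where $z_j\equiv y_j\bmod\langle u\rangle$. By symmetry, it suffices to show $P_z\subset P_y+Q_c^+$. We know that $P_z\subset P_y+Q_0^+$, and $\Lambda$ takes only finitely many values $\leq c$ on $\IZ^d_{\geq0}$. By induction on these values, it is enough to prove
$$
P_z\subset P_y+Q_e\ \Longrightarrow\ P_z\subset P_y+Q_e^+\qquad\mbox{for } 0<e\leq c.
$$

Assume the inclusion on the left. Both complements are $e$-admissible by Lemma \ref{Lem:shrink}(1). Thus $\gr(P_y,e)=k[U,Y]/H[U]$ by Proposition \ref{Prop:cone}, and
$$
z_j-y_j\ \in\ (P_y+Q_e)\cap Q\ =\ (P_y\cap Q)+Q_e\ \subset\ W_e^+(P_y,e)+Q_e.
$$
So the class of $z_j$ in the part of weight $e$ of $\gr(P_y,e)$ is $Y_j+\ga_j$, for some $\ga_j\in k[U]$.

Let $\Phi\in A[Y]$ be a form of degree $n$ with $\overline\Phi\in H$. Since $z_j\equiv y_j\bmod Q$, we get from \eqref{eq:forms} that $\Phi(z)\in P_z^{n+1}+Q$. The admissibility of $P_z$ and \eqref{eq:compare} now give
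$$
\Phi(z)\ \in\ P_z^{n+1}+(P_z^n\cap Q)\ \subset\ W^+_{ne}(P_z,e)\ \subset\ W^+_{ne}(P_y,e).
$$
Taking classes in $\gr(P_y,e)$, we find $\overline\Phi(Y+\ga)\in H[U]$. By Lemma \ref{Lem:translation}, $\ga=0$. This means that $z_j-y_j\in W_e^+(P_y,e)\subset P_y+Q_e^+$ for all $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:A}]
The hypotheses are preserved by completion. By Theorem \ref{Thm:Hironaka} and Definition \ref{Def:filtration}, we may thus assume that $R$, $\tR$ and $A$ are complete. By Observation \ref{Obs:flag}, the systems $(v)$ and $(\tv)$ define the same ideals $Q_a$ and $Q_a^+$, hence the same admissible complements and the same filtrations $W_\bullet(P,c)$. Theorem \ref{Thm:B}(1), applied to each embedding, shows that
$$
\delta_\Lambda(J;u)=\sup\{c\in\IQ_+\mid \mbox{there is a $c$-admissible complement}\}=\delta_\Lambda(\tJ;\tu).
$$

Suppose that this number $\delta$ is finite. Choose $c<\delta$ so close to $\delta$ that $Q_c^+=Q_\delta$. Take a system computing the polyhedron in each of the two embeddings, and let $P$ and $\tP$ be the ideals they generate in $A$. By Theorem \ref{Thm:B}, both are $c$-admissible and $P+Q_\delta=\tP+Q_\delta$. Now \eqref{eq:compare} gives
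$$
W_{a\delta}(P,\delta)=W_{a\delta}(\tP,\delta)\qquad\mbox{for all } a.
$$
These are the terms of index $a$ of the two $\Lambda$-filtrations.
\end{proof}

\section{Corollaries}

The flags were used only through Observation \ref{Obs:flag}. Hence the same proof gives a slightly stronger statement.

\begin{Cor}
The conclusions of Theorem \ref{Thm:A} hold as soon as $(v)$ and $(\tv)$ define the same ideals $Q_a$ for all $a$.
\end{Cor}

For instance, this applies to $(\tv_1,\tv_2)=(v_1,v_2+v_1^m)$ if $\la_1<\la_2\leq m\la_1$, although the two flags are different. We also recover the two corollaries of \cite{CJSc} section 5.

\begin{Cor}
Let $(R,J,u)$ be an embedding of $(A,v)$.
\begin{enumerate}
\item For $\Lambda_0(\x)=\x_1+\ldots+\x_d$, the number $\delta_{\Lambda_0}(J;u)$ depends only on $A$ and the ideal $Q$. If it is finite, the same is true for $\gr_{\Lambda_0}(R/J)$.
\item The polyhedron $\Delta(J;u)$ depends only on $A$ and $(v)$.
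\end{enumerate}
\end{Cor}

\begin{proof}
The flag of $\Lambda_0$ consists of $\Spec(A/Q)$ alone, so (1) is a case of Theorem \ref{Thm:A}. The polyhedron is the sum of $\IR^d_{\geq0}$ and the convex hull of a finite set. It is therefore the intersection of the sets $\{\x\mid\Lambda(\x)\geq\delta_\Lambda(J;u)\}$, where $\Lambda$ runs through the linear forms with coefficients in $\IQ_+$. By Theorem \ref{Thm:A}, these sets do not depend on the embedding.
\end{proof}

\begin{thebibliography}{CJSc}

\bibitem[AQS]{AQS}
D.~Abramovich, M.~H.~Quek, and B.~Schober,
\newblock Torus actions, weighted blow-ups, and desingularization of plane curves,
\newblock {\em preprint} (2025), arXiv:2507.01232.

\bibitem[ATW]{ATW}
D.~Abramovich, M.~Temkin, and J.~W{\l}odarczyk,
\newblock Functorial embedded resolution via weighted blowings up,
\newblock {\em Algebra Number Theory} {\bf 18} (2024), 1557--1587.

\bibitem[BBE]{BBE}
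A.~Benito, A.~Bravo, and S.~Encinas,
\newblock The asymptotic Samuel functions and applications to resolution of singularities techniques,
\newblock {\em preprint} (2025), arXiv:2506.14993.

\bibitem[C]{C}
V.~Cossart,
\newblock Poly\`edre caract\'eristique et \'eclatements combinatoires,
\newblock {\em Rev. Mat. Iberoam.} {\bf 5} (1989), 67--95.

\bibitem[CJS]{CJS}
V.~Cossart, U.~Jannsen, and S.~Saito,
\newblock Desingularization: invariants and strategy. Application to dimension 2,
\newblock {\em Lecture Notes in Mathematics} {\bf 2270}, Springer (2020). Section numbers refer to the preprint arXiv:0905.2191.

\bibitem[CJSc]{CJSc}
V.~Cossart, U.~Jannsen, and B.~Schober,
\newblock Invariance of Hironaka's characteristic polyhedron,
\newblock {\em Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM} {\bf 113} (2019), 4145--4169, arXiv:1805.10660.

\bibitem[CP]{CP}
V.~Cossart and O.~Piltant,
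\newblock Resolution of singularities of arithmetical threefolds,
\newblock {\em J. Algebra} {\bf 529} (2019), 268--535.

\bibitem[CSc1]{CSc1}
V.~Cossart and B.~Schober,
\newblock A strictly decreasing invariant for resolution of singularities in dimension two,
\newblock {\em Publ. Res. Inst. Math. Sci.} {\bf 56} (2020), 217--280, arXiv:1411.4452.

\bibitem[CSc2]{CSc2}
V.~Cossart and B.~Schober,
\newblock Characteristic polyhedra of singularities without completion: Part II,
\newblock {\em Collect. Math.} {\bf 72} (2021), 351--392.

\bibitem[H]{H}
H.~Hironaka,
\newblock Characteristic polyhedra of singularities,
\newblock {\em J. Math. Kyoto Univ.} {\bf 7} (1967), 251--293.

\bibitem[LT]{LT}
M.~Lejeune-Jalabert and B.~Teissier,
\newblock Transversalit\'e, polygone de Newton, et installations,
\newblock in {\em Singularit\'es \`a Carg\`ese}, {\em Ast\'erisque} {\bf 7--8} (1973), 75--119.

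\bibitem[M]{M}
H.~Matsumura,
\newblock Commutative ring theory,
\newblock {\em Cambridge Studies in Advanced Mathematics} {\bf 8}, Cambridge University Press (1986).

\end{thebibliography}

\end{document}
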